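\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Lot}{\otimes^{\mathrm{L}}_{A}}
\newcommand{\Ae}{A^{\mathrm{e}}}
\newcommand{\Ao}{A^{\circ}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Dbf}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\newcommand{\bs}{\backslash}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}

\title[Dualizing Complexes and Cancellation]
{Dualizing Complexes, Cancellation and the Derived Picard Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a noetherian algebra over a field. A theorem of Yekutieli
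says that if $A$ has a dualizing complex, then the derived Picard
group $\opn{DPic}(A)$ acts simply transitively on the isomorphism
classes of such complexes.

We give a short, self-contained proof. By biduality each of two
dualizing complexes is a quotient of the other, where quotient means
$\RHom$. Hom-tensor adjunction and cancellation then show that the two
denominators are inverse to each other.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $A$ be a left and right noetherian algebra over a field $k$.
When $A$ is commutative with connected spectrum, Grothendieck's
uniqueness theorem says that two dualizing complexes of $A$-modules
differ by a shift and an invertible module (\cite{RD} Theorem V.3.1).

Yekutieli \cite{Ye1} defined dualizing complexes of bimodules over
noncommutative algebras, and he classified them in \cite{Ye2}
Theorem 4.5 and Corollary 4.6. If $R_{1}$ is dualizing, then the
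dualizing complexes are exactly the complexes $R_{2} \cong R_{1} \Lot T$
with $T$ a tilting complex, and $T$ is recovered as
$\RHom_{A}(R_{1}, R_{2})$. A textbook account is \cite{Ye4}
Theorem 18.1.25. We reprove all three parts of \cite{Ye2} Theorem 4.5,
and its corollary, under the original hypotheses.

The traditional method goes back to \cite{RD}; see also \cite{Ye1}
Theorem 3.9, on which \cite{Ye2} relies, and \cite{Ye3} Theorem 7.10.
After establishing biduality, one constructs an evaluation morphism
comparing the tensor product by $T$ with the composite of the two
duality functors, and proves that it too is an isomorphism. For the
opposite implication, \cite{Ye2} uses a K\"unneth spectral sequence and
three isomorphisms that move $T$ across $\RHom$.

We show that biduality and adjunction are enough. Write
$XY := X \Lot Y$ and $Z / Y := \RHom_{\Ao}(Y, Z)$. Biduality gives
complexes $S$ and $T$ with $R_{2} \cong R_{1} / S$ and
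$R_{1} \cong R_{2} / T$. By adjunction
\[ R_{1} \cong (R_{1} / S) / T \cong R_{1} / (TS) , \]
and biduality lets us cancel $R_{1}$ to get $TS \cong A$. By symmetry
$ST \cong A$. This is the argument by which two nonzero elements of a
domain that divide each other are seen to differ by a unit. The
comparison morphism is not needed. The opposite implication also
becomes shorter: its main point is that fully faithful functors
compose.

The closest precedent is due to Boyarchenko and Drinfeld. In
\cite{BD} Proposition 1.3 they use adjunction to prove that a dualizing
object of a monoidal category is unique up to an invertible object.
They require the duality to be an anti-equivalence of the monoidal
category with itself. Our dualities exchange finiteness on the left
with finiteness on the right, and boundedness above with boundedness
below, so their result does not apply as it stands. What makes a formal
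argument possible here is that the denominators need only be bounded
above and finite on one side, and that this class is closed under
products. For semidualizing complexes over commutative rings, mutual
reflexivity is exploited in \cite{ATY} Theorem 5.5, through Poincar\'e
and Bass series, and adjunction is used in a related way in \cite{FST}
Section 3.

In Section 1 we fix notation and recall tilting complexes. In Section 2
we prove biduality, by the truncation argument of \cite{RD} Section I.7,
and restate it as two rules, division and cancellation. Section 3
contains the classification (Theorem \ref{thm:main} and Corollary
\ref{cor:main}). We assume only the general formalism of derived
categories and the characterization of perfect complexes stated below.

\section{Products, Quotients and Tilting Complexes}

Fix a field $k$ and a $k$-algebra $A$, with opposite algebra $\Ao$, and
put $\Ae := A \otimes_{k} \Ao$. We write $\Der(A)$ for the unbounded
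derived category of left $A$-modules. Objects of $\Der(\Ae)$ are called
{\em bimodule complexes}. A complex {\em lives} in a set of degrees if
its cohomology vanishes outside that set, and boundedness always refers
to cohomology.

Borrowing notation from Lambek \cite{La}, for bimodule complexes
$X, Y, Z$ we define bimodule complexes
\[ XY := X \Lot Y , \qquad
X \bs Z := \RHom_{A}(X, Z) , \qquad
Z / Y := \RHom_{\Ao}(Y, Z) . \]
For $M \in \Der(A)$ and $N \in \Der(\Ao)$ the same formulas define
$ZM, \, Z / N \in \Der(A)$ and $NZ, \, M \bs Z \in \Der(\Ao)$.
All these operations are compatible with forgetting an unused action.
Indeed, $k$ being a field, K-projective and K-injective complexes over
$\Ae$ remain such over $A$ and over $\Ao$.

The product is associative, with unit $A$. By Hom-tensor adjunction the
functor $Z \mapsto Z / Y$ is right adjoint to $X \mapsto XY$ on
$\Der(\Ae)$, and
\begin{equation} \label{eqn:adj}
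(Z / Y) / X \cong Z / (XY) \quad \text{in } \Der(\Ae) .
\end{equation}
With $X$ K-projective and $Z$ K-injective over $\Ae$, this is the
ordinary adjunction isomorphism of complexes.

A complex $M \in \Der(A)$ is {\em perfect} if it is isomorphic to a
finite complex of finitely generated projective modules. We use two
standard characterizations (\cite{Ke} Section 5.3, or \cite{Ye4}
Theorem 14.1.22). First, the perfect complexes form the thick
subcategory generated by $A$; that is, they are the objects obtained
from $A$ by finitely many shifts, cones and direct summands. Second,
$M$ is perfect if and only if $\Hom_{\Der(A)}(M, -)$ commutes with
direct sums. In particular every auto-equivalence of $\Der(A)$
preserves perfect complexes.

Right and left multiplication on a bimodule complex $Z$ give the
canonical morphisms $\rho_{Z} : A \to Z \bs Z$ and
$\lambda_{Z} : A \to Z / Z$ in $\Der(\Ae)$.

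\begin{lem} \label{lem:ff}
The morphism $\rho_{Z}$ is an isomorphism if and only if the functor
$M \mapsto ZM$ is fully faithful on the perfect complexes in $\Der(A)$.
The same holds for $\lambda_{Z}$ and the functor $N \mapsto NZ$ on the
perfect complexes in $\Der(\Ao)$.
\end{lem}

\begin{proof}
$\mathrm{H}^{i}(\rho_{Z})$ is the map
$\Hom_{\Der(A)}(A, A[i]) \to \Hom_{\Der(A)}(Z, Z[i])$
induced by the functor. Bijectivity for all $i$ passes, in each
variable, to shifts, cones and summands. The second assertion is
symmetric.
\end{proof}

\begin{dfn} \label{dfn:tilt}
A bounded bimodule complex $T$ is {\em tilting} if there is a bounded
bimodule complex $S$, its {\em inverse}, with $TS \cong ST \cong A$ in
$\Der(\Ae)$. The group of isomorphism classes of tilting complexes is
the {\em derived Picard group} $\opn{DPic}(A)$.
\end{dfn}

Multiplication by a tilting complex $T$ gives auto-equivalences of
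$\Der(A)$ and of $\Der(\Ao)$ that send $A$ to $T$. So $T$ is perfect on
both sides, and so is its inverse $S$. Since the right adjoint of an
equivalence is its quasi-inverse, we also have
\begin{equation} \label{eqn:inv}
Z / S \cong ZT \quad \text{and} \quad Z / T \cong ZS
\quad \text{for all } Z \in \Der(\Ae) .
\end{equation}

\begin{rem}
Definition 1.4 of \cite{Ye2} asks instead that $T$ be perfect over $A$,
that the summands of its finite direct sums generate the triangulated
category of perfect complexes, and that $\rho_{T}$ be an isomorphism.
The two definitions agree by Rickard's work \cite{Ri}; we recall why.
The complex $A$ has these three properties, and an auto-equivalence
$M \mapsto TM$ transfers them to $T$. Conversely, suppose $T$ has them.
Perfectness implies that $S := T \bs A$ is bounded and that
$ST \cong T \bs T \cong A$ in $\Der(\Ae)$. The counit
$T (T \bs M) \to M$ is an isomorphism for $M = T$, because $\rho_{T}$
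is. Hence it is one for every perfect $M$. For $M = A$ it is a morphism
$TS \to A$ in $\Der(\Ae)$, so $TS \cong A$.
\end{rem}

\section{Division and Cancellation}

From now on $A$ is left and right noetherian. We call a complex
{\em left finite} (resp.\ {\em right finite}) if each of its cohomology
modules is finitely generated over $A$ (resp.\ over $\Ao$). Each
condition defines a thick subcategory. The bounded left finite
complexes in $\Der(A)$ form the category $\Dbf(A)$, and $\Dbf(\Ao)$ is
defined likewise.

A bounded complex $Z \in \Der(A)$ has {\em finite injective dimension}
if it is isomorphic to a finite complex of injective modules.
Equivalently, $\Hom_{\Der(A)}(L, Z[i]) = 0$ for all modules $L$ and all
$i$ beyond a bound independent of $L$. These complexes also form a thick
subcategory. Finite projective dimension is defined dually.

\begin{dfn}[\cite{Ye1}, \cite{Ye2}]
A bounded bimodule complex $R$ is {\em dualizing} if:
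\begin{enumerate}
\rmitem{i} its injective dimension is finite on both sides;
\rmitem{ii} it is left finite and right finite;
\rmitem{iii} $\rho_{R}$ and $\lambda_{R}$ are isomorphisms.
\end{enumerate}
\end{dfn}

Given such an $R$, choose $d$ so that on each side separately $R$ is
isomorphic to a complex of injectives placed in degrees $[-d, d]$.
If $M$ and $N$ live in degrees $[p, q]$, infinite endpoints being
allowed, then
\begin{equation} \label{eqn:deg}
M \bs R \ \text{ and } \ R / N \ \text{ live in degrees } \
[-q - d, \, -p + d] .
\end{equation}

Represent $R$ by a K-injective complex over $\Ae$. Then
$x \mapsto (f \mapsto \pm f(x))$, with the Koszul sign, defines the
biduality morphism $N \to (R / N) \bs R$. It is functorial in
$N \in \Der(\Ao)$, and it is a morphism in $\Der(\Ae)$ when $N$ is a
bimodule complex. Part 2 of the next lemma is the usual biduality
theorem (cf.\ \cite{YZ} Proposition 1.3).

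\begin{lem} \label{lem:bidual}
Let $N \in \Der(\Ao)$ be right finite and bounded above.
\begin{enumerate}
\item If the bimodule complex $Y$ is right finite and bounded above,
then so is $NY$.
\item If $R$ is dualizing, then $R / N$ is left finite and
$N \to (R / N) \bs R$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
For $N = A$ the assertions are among the hypotheses, the biduality
morphism being $\rho_{R}$. Taking shifts and cones, they hold for finite
complexes of finitely generated free modules.

In general we may take $N$ to be a complex of finitely generated free
modules which is zero in high degrees. Then $NY$ is bounded above. Let
$N_{n} \subset N$ be the subcomplex formed by the terms of degree
$\geq -n$, and let $Q$ be the cokernel of this inclusion. Say $Y$ lives
in degrees $\leq e$. Using (\ref{eqn:deg}) we see that
\[ Q, \qquad QY, \qquad R / Q, \qquad (R / Q) \bs R \]
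live in degrees $< -n$, $< e - n$, $> n - d$ and $< 2d - n$
respectively. So to check the assertions in a given cohomological
degree we may replace $N$ by the finite complex $N_{n}$, with $n$ large.
\end{proof}

\begin{cor} \label{cor:rules}
Let $R$ be a dualizing complex and let $X, Z$ be bimodule complexes.
\begin{enumerate}
\item \textup{(Division)} If $Z$ is bounded and left finite, then
$Z \bs R$ is bounded and right finite, and $Z \cong R / (Z \bs R)$.
\item \textup{(Cancellation)} If $X$ is bounded above and right finite,
and $Z \cong R / X$, then $X \cong Z \bs R$.
\item The functors $DM := M \bs R$ and $D^{\circ} N := R / N$ are
mutually quasi-inverse dualities between $\Dbf(A)$ and $\Dbf(\Ao)$.
\end{enumerate}
The isomorphisms in \textup{1} and \textup{2} are in $\Der(\Ae)$.
\end{cor}

\begin{proof}
Part 2 is Lemma \ref{lem:bidual}(2). Part 1 is the same statement with
left and right exchanged, together with (\ref{eqn:deg}). The two
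versions of that statement and (\ref{eqn:deg}) give part 3.
\end{proof}

\section{The Classification}

\begin{thm}[Yekutieli] \label{thm:main}
Let $A$ be a left and right noetherian $k$-algebra.
\begin{enumerate}
\item If $R_{1}$ is dualizing and $T$ is tilting, then
$R_{2} := R_{1} \Lot T$ is dualizing and
$T \cong \RHom_{A}(R_{1}, R_{2})$ in $\Der(\Ae)$.
\item If $R_{1}$ and $R_{2}$ are dualizing, then
$T := \RHom_{A}(R_{1}, R_{2})$ is tilting and
$R_{2} \cong R_{1} \Lot T$ in $\Der(\Ae)$.
\item For a dualizing complex $R$, the functors $D$ and $D^{\circ}$
restrict to a duality between the complexes of finite projective
dimension in $\Dbf(A)$ and the complexes of finite injective dimension
in $\Dbf(\Ao)$.
\end{enumerate}
\end{thm}

\begin{proof}
1.\ Let $S$ be the inverse of $T$. As $T$ is perfect over $A$, the
complex $R_{2} = R_{1} T$ lies in the thick subcategory of $\Der(A)$
generated by $R_{1}$. So it is bounded, left finite and of finite
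injective dimension over $A$.

As $T$ is perfect over $\Ao$, Lemma \ref{lem:bidual}(1) shows that
$R_{2}$ is right finite. For a right module $L$ we have
\[ \Hom_{\Der(\Ao)}(L, R_{2}[i]) \cong
\Hom_{\Der(\Ao)}(LS, R_{1}[i]) . \]
Since $S$ is perfect over $A$, the complex $LS$ lives in a finite range
of degrees independent of $L$. So these groups vanish for large $i$,
uniformly in $L$, and $R_{2}$ has finite injective dimension over $\Ao$.

Multiplication by $T$ on either side is an equivalence preserving
perfect complexes. Hence, by Lemma \ref{lem:ff} for $R_{1}$, the
composite functors $M \mapsto R_{1} (TM)$ and $N \mapsto (N R_{1}) T$
are fully faithful on perfect complexes. By the same lemma
$\rho_{R_{2}}$ and $\lambda_{R_{2}}$ are isomorphisms. Thus $R_{2}$ is
dualizing.

Finally $R_{1} \cong R_{2} S \cong R_{2} / T$ by (\ref{eqn:inv}), and
cancellation gives $T \cong R_{1} \bs R_{2}$.

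\medskip \noindent
2.\ By division, $T = R_{1} \bs R_{2}$ and $S := R_{2} \bs R_{1}$ are
bounded and right finite, and
\[ R_{1} \cong R_{2} / T , \qquad R_{2} \cong R_{1} / S . \]
Substitute the second isomorphism into the first and apply
(\ref{eqn:adj}):
\[ R_{1} \cong (R_{1} / S) / T \cong R_{1} / (TS) . \]
By Lemma \ref{lem:bidual}(1) the complex $TS$ is bounded above and right
finite, so cancellation gives $TS \cong R_{1} \bs R_{1} \cong A$.
Exchanging $R_{1}$ and $R_{2}$ gives $ST \cong A$. Hence $T$ is tilting,
and $R_{2} \cong R_{1} / S \cong R_{1} T$ by (\ref{eqn:inv}).

\medskip \noindent
3.\ This is the classical argument (cf.\ \cite{RD} Section V.2). For
$M \in \Dbf(A)$ consider the condition
\begin{enumerate}
\item[$(*)$] $\Hom_{\Der(A)}(M, L[i]) = 0$ for all finitely generated
modules $L$ and all $i$ beyond a bound independent of $L$.
\end{enumerate}
It holds if $M$ has finite projective dimension. It also holds if $DM$
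has finite injective dimension, because
\[ \Hom_{\Der(A)}(M, L[i]) \cong \Hom_{\Der(\Ao)}(DL, (DM)[i]) \]
and $DL$ lives in degrees $[-d, d]$.

Conversely assume $(*)$. Resolve $M$ by a complex $P$ of finitely
generated free modules which is zero in high degrees. Take $n$ large
and put $L := \opn{Coker}(P^{-n-1} \to P^{-n})$. The projection
$P \to L[n]$ is null-homotopic by $(*)$, so $L$ is a direct summand of
$P^{-n+1}$. Thus $M \cong (0 \to L \to P^{-n+1} \to \cdots)$ is perfect,
and has finite projective dimension. Moreover $DM$ lies in the thick
subcategory generated by $DA = R$, so it has finite injective dimension.
Both finiteness conditions are therefore equivalent to $(*)$, and
Corollary \ref{cor:rules}(3) finishes the proof.
\end{proof}

\begin{cor} \label{cor:main}
If $A$ has a dualizing complex, then $(R, T) \mapsto R \Lot T$ and
$(T, R) \mapsto T \Lot R$ are simply transitive right and left actions
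of $\opn{DPic}(A)$ on the isomorphism classes of dualizing complexes.
\end{cor}

\begin{proof}
The right action is well defined and free by part 1 of the theorem, and
transitive by part 2. Replacing $A$ with $\Ao$ reverses products and
preserves both dualizing and tilting complexes. This gives the
assertion about the left action.
\end{proof}

\begin{rem}
In the proof of part 2 we did not have to show that $T$ is left finite,
that it has finite Tor dimension, or that $TS$ is bounded. All three
facts follow once $T$ is known to be invertible.
\end{rem}

\end{document}
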